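\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\deltabar}{\bar{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
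\title{Unobstructed Higgs bundles and singular spectral covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold of any dimension, we prove that a stable Higgs bundle with vanishing discriminant is unobstructed if it comes from a line bundle on a reduced spectral cover, however singular the cover is. The kernel of the differential of the Hitchin map is then Lagrangian.
We also prove that a theta characteristic on a connected, reduced, local complete intersection spectral variety always gives such a Higgs bundle. It follows that these singular Lagrangian subvarieties of the cotangent bundle have unobstructed embedded deformations.
\end{abstract}

\subjclass{14D15, 14D20, 17B70, 32G13}
\keywords{Higgs bundles, Spectral covers, Hitchin map, Differential graded Lie algebras}

\maketitle

\section*{Introduction}

The theory of Higgs bundles on a curve rests on three facts \cite{Hitchin, BNR, Biswas-Ramanan}. Stable Higgs bundles are unobstructed. Spectral curves move in a smooth family. Line bundles of the right degree on an integral spectral curve correspond to representations of the fundamental group, and they form a Lagrangian subvariety of the moduli space. None of these facts requires the spectral curve to be smooth.

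On a manifold $X$ of higher dimension, the equation $\theta\wedge\theta=0$ changes the picture. Martinengo \cite{Martinengo} found the differential graded Lie algebra (dgla) that governs the deformations of a Higgs bundle $(E,\theta)$. She also lifted the Hitchin map to an $L_\infty$-morphism, and deduced that the obstructions lie in the kernel of a trace map defined on the second hypercohomology space of the complex
\[ \cK:\qquad 0 \to \End(E) \stackrel{[\theta,-]}{\longrightarrow} \End (E) \otimes \Omega_X^1 \stackrel{[\theta,-]}{\longrightarrow} \End (E) \otimes \Omega_X^2\to \ldots .\]
This kernel need not vanish, so the question remains whether obstructions actually occur. For Higgs bundles that come from representations, Goldman--Millson and Simpson \cite{Goldman-Millson, Simpson 92} showed that the deformation space is a quadratic cone, which can be singular. Donagi and Markman \cite{Donagi-Markman} extended the integrable system of Hitchin to line bundles on smooth spectral covers. In higher dimension, however, spectral covers do not move in a linear system, and there is no Bertini theorem to make them smooth.

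\smallskip

Our first result needs no assumption on the singularities. By a spectral cover we mean a finite flat cover $Y\to X$ with a map to $T^*X$ that is an embedding in codimension one. The Cohen--Macaulay spectral surfaces of Chen and Ng\^o \cite{Chen-Ngo} are of this kind. We prove in Theorem \ref{Thm.main}:
\begin{quote}
\emph{On a compact K\"ahler manifold, a stable Higgs bundle with vanishing discriminant that comes from a line bundle on a reduced spectral cover $Y$ is unobstructed. Its deformation space has dimension $2h^1(Y,\Oh_Y)$, and the kernel of the differential of the Hitchin map is the Lagrangian subspace $H^1(Y,\Oh_Y)$.}
\end{quote}
Unobstructedness also holds on non-reduced covers, if the line bundle is a theta characteristic. For spectral sheaves that are not invertible it fails (Example \ref{Ex.obstructed}). In that case we bound the difference between the dimension of the tangent space and that of the deformation space (Theorem \ref{Thm.bound}).

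\smallskip

Our second result constructs Higgs bundles that satisfy these hypotheses. Let $Y\subset T^*X$ be a compact, connected, reduced local complete intersection of the same dimension as $X$. We show that the direct image of a theta characteristic of $Y$ is always stable and has vanishing discriminant (Theorem \ref{Thm.existence}). It follows that the Hilbert functor of such a $Y$ is smooth, of dimension $h^1(Y,\Oh_Y)$ (Corollary \ref{Cor.Hilbert}). Thus the three facts above hold, in every dimension, for these spectral varieties. As further applications, we obtain a restriction on the fundamental group of $X$ (Corollary \ref{Cor.pi1}) and the unobstructedness of a class of variations of Hodge structure of Calabi--Yau type (Corollary \ref{Cor.CY}).

\smallskip

The proof of the first result has two steps. Deformations of the line bundle on a fixed cover form a subspace $V$ of the tangent space on which the bracket is zero. We rescale $\theta$ to $t\theta$ and let $t\to\infty$; a growth estimate for the Hitchin map then shows that $V$ is half of the tangent space. The harmonic metric gives a quaternionic structure $J$, which carries $V$ to the other half, and the Hodge--Riemann relations force the mixed brackets $[V,JV]$ to vanish.

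\medskip

Section \ref{Sect.dgla} recalls the dgla of a Higgs bundle and its Hodge theory. Section \ref{Sect.covers} introduces spectral covers and computes the first two cohomology sheaves of $\cK$. The results are stated in Section \ref{Sect.results}, where they are also compared with earlier work. Section \ref{Sect.Hitchin} contains the estimate for the Hitchin map, and Section \ref{Sect.proof} the proof of unobstructedness. The last section deals with complete intersections.

\section{Deformations of Higgs bundles via dglas} \label{Sect.dgla}
We fix the notation and collect the known results that we use; the references are \cite{Martinengo, Simpson 92}. Throughout the paper, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $d\geq 2$.

\begin{definition}
A \emph{Higgs bundle} of rank $r$ is a holomorphic vector bundle $E$ of rank $r$ with a section $\theta\in H^0(X,\End(E)\otimes\Omega^1_X)$ satisfying $\theta\wedge\theta=0$. It is \emph{stable} if every $\theta$-invariant subsheaf of rank strictly between $0$ and $r$ has smaller $\omega$-slope than $E$. It has \emph{vanishing discriminant} if
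\[ \Delta(E)\cdot[\omega]^{d-2}=0, \qquad \mbox{where}\quad \Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2. \]
\end{definition}

By \cite[Corollary 3.5]{Martinengo}, the functor $\Def_{(E,\theta)}$ of infinitesimal deformations is governed by the dgla
\[ N=\bigoplus_{p,q}A_X^{p,q}(\End(E)), \qquad D''=\deltabar+[\theta,-], \qquad [\phi\otimes f,\psi\otimes g]=\phi\wedge\psi\otimes[f,g]. \]
We write $H^k=H^k(N)=\mathbb H^k(X,\cK)$, and we denote by $\cH^k$ the cohomology sheaves of $\cK$. They are related by the exact sequence
\begin{equation}\label{eq.low}
0\to H^1(X,\cH^0)\to H^1\to H^0(X,\cH^1).
\end{equation}
The \emph{Hitchin map} $H$ sends $(E,\theta)$ to $(\tr\theta,\ldots,\tr\theta^r)$. Its differential $dH$ has components
\begin{equation}\label{eq.dH}
dH_k: H^1\to H^0(X,\Sym^k\Omega_X^1), \qquad dH_k(a)=k\tr(a^{1,0}\theta^{k-1}), \qquad 1\le k\le r,
\end{equation}
where $a^{1,0}$ is the $(1,0)$-part of any representative of $a$ \cite[Section 7]{Martinengo}.

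\begin{theorem}[\cite{Simpson 88}, {\cite[Sections 1 and 2]{Simpson 92}}, \cite{Goldman-Millson}] \label{Thm.Simpson}
Let $(E,\theta)$ be stable with vanishing discriminant.
\begin{enumerate}
\item There is a hermitian metric $h$ on $E$, called \emph{harmonic}, such that $\partial_h\theta=0$ and $F_h+[\theta,\theta^*]$ is a scalar $(1,1)$-form. The connection $\partial_h+\deltabar+\theta+\theta^*$ is projectively flat, with irreducible monodromy.
\item Let $D'=\partial_h+[\theta^*,-]$. The Laplacians of $D'$ and $D''$ on $N$ coincide, and they commute with the Lefschetz contraction $\Lambda_\omega$. Moreover $H^0=\C\cdot\Id$.
\item The dglas $(N,D'')$ and $(N,D'+D'')$ are quasi-isomorphic and formal, and the same holds for their trace-free parts. In particular, for every local Artinian $\C$-algebra $A$,
\[ \Def_{(E,\theta)}(A)\cong\{a\in H^1\otimes\mathfrak m_A \mid [a,a]=0 \mbox{ in } H^2\otimes\mathfrak m_A\}.\]
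\end{enumerate}
\end{theorem}

Therefore $(E,\theta)$ is unobstructed if and only if the bracket $H^1\times H^1\to H^2$ is zero. This bracket is symmetric. To study it, we use the two pairings
\[ \sigma(a,b)=\sqrt{-1}\int_X\tr(a\wedge b)\wedge\omega^{d-1}, \qquad \langle u,v\rangle=\int_X\tr(u\wedge v)\wedge\omega^{d-2}, \]
on $N^1$ and $N^2$ respectively. By Stokes' theorem they descend to $H^1$ and $H^2$. The first is skew-symmetric, and neither depends on $h$. Using $h$, we define the antilinear operator
\[ J:N\to N,\qquad J(\phi\otimes f)=(-1)^{p+1}\,\bar\phi\otimes f^*, \qquad \mbox{for $\phi$ of type $(p,q)$}. \]
On $H^1$ it gives the usual quaternionic structure \cite{Fujiki}.

\begin{lemma}\label{Lemma.J}
Let $(E,\theta)$ be stable with vanishing discriminant, and identify $H^k$ with the space of harmonic forms, endowed with the $L^2$-product.
\begin{enumerate}
\item $J$ acts on $H^*$, it preserves the bracket, and $J^2=(-1)^k$ on $H^k$.
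\item $\sigma(a,Jb)=\kappa\,(a,b)_{L^2}$ for $a,b\in H^1$, with a constant $\kappa>0$ that depends only on $d$. In particular $\sigma$ is a symplectic form on $H^1$, and $|\sigma(a,b)|\le\kappa\|a\|\,\|b\|$.
\item If $u\in H^2$ is trace-free and $\langle u,Ju\rangle=0$, then $u=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
On forms, $J$ is an isometry with $J^2=(-1)^{p+q}$. It preserves the bracket because $[f,g]^*=-[f^*,g^*]$. Since $J\theta=\theta^*$ and $J\deltabar=\partial_hJ$, we have $JD''=D'J$. By Theorem \ref{Thm.Simpson}(2), $J$ commutes with the Laplacian, hence with the harmonic projection. This proves (1).

If $f,g$ are endomorphisms and $\phi,\psi$ are $1$-forms of the same type, then
\[ \sqrt{-1}\,\tr\big((\phi\otimes f)\wedge J(\psi\otimes g)\big)=\pm\sqrt{-1}\,\phi\wedge\bar\psi\;\tr(fg^*). \]
The sign is $+$ in type $(1,0)$ and $-$ in type $(0,1)$. Multiplying by $\omega^{d-1}$ and integrating gives (2).

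Let $u$ be harmonic and trace-free of degree two. Then $\Lambda_\omega u$ is a trace-free element of $H^0=\C\cdot\Id$, so $u$ is primitive. For a nonzero primitive $2$-form $\phi$, the form $\phi\wedge\bar\phi\wedge\omega^{d-2}$ is positive in types $(2,0)$ and $(0,2)$, and negative in type $(1,1)$. The sign $(-1)^{p+1}$ is the opposite one in all three cases. Hence $\langle u,Ju\rangle<0$ unless $u=0$.
\end{proof}

We also need Simpson's estimate for the Higgs field, in the following form.

\begin{lemma}\label{Lemma.estimate}
Let $(E,\theta)$ be stable with vanishing discriminant. For $t\geq1$, let $h_t$ be a harmonic metric of $(E,t\theta)$. Then $\sup_X|t\theta|_{h_t}\le Ct$, with $C$ independent of $t$.
\end{lemma}
\begin{proof}
The local estimate is as follows (see the proof of \cite[Lemma 2.7]{Simpson 92}, or \cite[Proposition 2.1]{Mochizuki}). If a harmonic bundle of rank $r$ on the unit disc has Higgs field $\varphi\,dz$, and all eigenvalues of $\varphi$ have modulus at most $1$, then $|\varphi(0)|$ is bounded by a constant that depends only on $r$.

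The restriction of $(E,t\theta,h_t)$ to a holomorphic disc becomes a harmonic bundle after $h_t$ is multiplied by a positive function, and this does not change the norms of endomorphisms. Fix finitely many coordinate charts with relatively compact subsets that cover $X$. The eigenvalues of $\theta$ are bounded. So the local estimate applies to the discs of radius $c/t$ in the coordinate directions, for some $c>0$ independent of $t$ and of the centre. Rescaling these discs to the unit disc gives the claim.
\end{proof}

\section{Spectral covers} \label{Sect.covers}

\begin{definition}
A \emph{spectral cover} of degree $r$ is a finite flat morphism $\pi:Y\to X$ of complex spaces, of degree $r$, together with an $X$-morphism $\iota:Y\to T^*X$ that is a closed embedding over the complement of an analytic subset $Z\subset X$ of codimension at least two. It is \emph{immersed} if $\iota$ is a closed embedding locally on $Y$, and \emph{embedded} if $\iota$ is a closed embedding.
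\end{definition}

We put $\cS=\pi_*\Oh_Y$. A line bundle $\cL$ on $Y$ gives a Higgs bundle of rank $r$: the bundle is $E=\pi_*\cL$, and $\theta$ is multiplication by the tautological form of $T^*X$. Locally on $X$, the $\cS$-module $E$ is free of rank one. If $Y$ is reduced, $\theta$ has $r$ distinct eigenvalues in $T^*_xX$ at a general point $x$.

Let $K_\pi$ be the relative dualizing sheaf, defined by $\pi_*K_\pi=\cS^\vee$.

\begin{definition}
A \emph{theta characteristic} of a spectral cover is a line bundle $\cL$ on $Y$ with an isomorphism $\cL^{\otimes2}\cong K_\pi\otimes\pi^*M$, for some line bundle $M$ on $X$.
\end{definition}

For instance, a square root of the dualizing sheaf of a Gorenstein cover is a theta characteristic, with $M=K_X$. For any theta characteristic, evaluation at $1\in\cS$ gives a perfect symmetric pairing
\begin{equation}\label{eq.pairing}
g: E\otimes E\to\cS^\vee\otimes M\to M.
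\end{equation}
We denote by $f^T$ the transpose of an endomorphism $f$ with respect to $g$. Sections of $\cS$ are symmetric; in particular $\theta^T=\theta$.

\begin{example}\label{Ex.embedded}
Every compact Cohen--Macaulay subspace $Y\subset T^*X$ of pure dimension $d$ is an embedded spectral cover. Indeed, its fibres over $X$ are compact subspaces of affine spaces, so $\pi$ is finite, and $\pi$ is flat because $X$ is smooth.
\end{example}

\begin{example}
Let $X$ be a surface and let $Y_0\subset T^*X$ be any compact reduced surface. The double dual of the direct image of $\Oh_{Y_0}$ is a locally free $\Oh_X$-algebra. Its spectrum is a reduced spectral cover, which differs from $Y_0$ over finitely many points of $X$. These are the Cohen--Macaulay spectral surfaces of \cite{Chen-Ngo}.
\end{example}

\begin{example}
Let $W\to X$ be a holomorphic submersion from a compact K\"ahler manifold, and let $\alpha\in H^0(W,\Omega^1_W)$. Suppose that the image of $\alpha$ in $\Omega^1_{W/X}$ vanishes transversally along a submanifold $Y$ that is finite over $X$. Then $\alpha$ defines an immersion $Y\to T^*X$, which is a spectral cover if it is injective in codimension one. By adjunction, $K_{W/X}|_Y$ is a theta characteristic. Direct image constructions of this kind are studied in \cite{Simpson 93}.
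\end{example}

\begin{proposition}\label{Prop.sheaves}
Let $(E,\theta)$ come from a line bundle $\cL$ on a spectral cover. Then $\cH^0=\cS$, and $\cH^1$ is torsion free. If $\cL$ is a theta characteristic, transposition acts as the identity on $\cH^1$.
\end{proposition}
\begin{proof}
First let $x\notin Z$. Choose coordinates at $x$, write $\theta=\sum\theta_i\,dx_i$, and put $R=\Oh_{X,x}[\xi_1,\ldots,\xi_d]$. The map $P\mapsto P(\theta)=P(\theta_1,\ldots,\theta_d)$ is a surjection $R\to\cS_x$; let $I$ be its kernel. Let $e$ be a generator of the $\cS_x$-module $E_x$. An endomorphism that commutes with $\theta$ is $\cS_x$-linear, so $\cH^0_x=\cS_x$.

Let $a=\sum a_i\,dx_i$ be a holomorphic germ with $[\theta,a]=0$. The endomorphisms $\theta_i+\varepsilon a_i$ commute modulo $\varepsilon^2$, so we can define $P'(a)$ by
\[ P(\theta+\varepsilon a)=P(\theta)+\varepsilon P'(a), \qquad P\in R. \]
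If $P\in I$, then $P'(a)$ commutes with $\theta$, so it belongs to $\cS_x$. We claim that
\begin{equation}\label{eq.exact}
a=[\theta,\eta] \mbox{ for some } \eta \quad\Longleftrightarrow\quad P'(a)=0 \mbox{ for all } P\in I.
\end{equation}
If $a=[\theta,\eta]$, then $P'(a)=[P(\theta),\eta]$, which is zero for $P\in I$. Conversely, the condition on the right allows us to define $\eta$ by $\eta(P(\theta)e)=-P'(a)e$. The identity $(\xi_iP)'(a)=a_iP(\theta)+\theta_iP'(a)$ then gives $a_i=[\theta_i,\eta]$.

The maps $a\mapsto P'(a)$ are $\Oh_{X,x}$-linear, with values in a free module. So \eqref{eq.exact} shows that $\cH^1_x$ is torsion free. If $\cL$ is a theta characteristic and $P\in I$, we have $P'(a^T)=P'(a)^T=P'(a)$. Hence $a-a^T$ is exact.

We now pass across $Z$. Locally on $X$, the inclusion $\cS\subset\End(E)$ is split by evaluation at a generator of $E$. Therefore $\End(E)/\cS$ is locally free. Its subsheaf $\cH^0/\cS$ is supported on $Z$, so it is zero. It follows that the image of $[\theta,-]$ in $\End(E)\otimes\Omega^1_X$ is isomorphic to the locally free sheaf $\End(E)/\cS$. By Hartogs' theorem, a section of $\End(E)\otimes\Omega^1_X$ that lies in this image away from $Z$ lies in it everywhere. Thus $\cH^1$ has no sections supported on $Z$, and both assertions on $\cH^1$ follow from the first part.
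\end{proof}

\section{Obstructions to deformations of Higgs bundles} \label{Sect.results}
We now state our results. The first two theorems are proved in Section \ref{Sect.proof}, and the remaining statements in Section \ref{Sect.lci}.

\begin{theorem}\label{Thm.main}
Let $(E,\theta)$ be a stable Higgs bundle with vanishing discriminant that comes from a line bundle $\cL$ on a spectral cover $Y$. Assume that $Y$ is reduced, or that $\cL$ is a theta characteristic. Then $\Def_{(E,\theta)}$ is smooth of dimension $2h^1(Y,\Oh_Y)$, and $H^1(Y,\Oh_Y)$ is a Lagrangian subspace of its tangent space. If $Y$ is reduced, this subspace is the kernel of $dH$.
\end{theorem}

In particular, on a projective surface, Simpson's moduli scheme is smooth at all stable points given by line bundles on the spectral surfaces of Chen and Ng\^o. The reason is not the vanishing of $H^2$. On a surface, Riemann--Roch and Serre duality give $\dim H^2=r^2c_2(X)+2\dim H^1-2$.

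For spectral sheaves that are not necessarily invertible we have the following

\begin{theorem}\label{Thm.bound}
Let $(E,\theta)$ be a stable Higgs bundle with vanishing discriminant, such that $\theta$ has $r$ distinct eigenvalues at a general point. Put $\delta=h^0(X,\Tors\cH^1)$. Then the quadratic cone that describes $\Def_{(E,\theta)}$ contains a linear subspace of dimension
\[ 2h^1(X,\cH^0)\ \geq\ \dim H^1-2\delta. \]
If $\delta=0$, then $(E,\theta)$ is unobstructed and $\ker dH=H^1(X,\cH^0)$ is Lagrangian.
\end{theorem}

\begin{example}\label{Ex.obstructed}
The invertibility of $\cL$ cannot be dropped from Theorem \ref{Thm.main}. Let $C$ be a curve of genus at least three with a fixed point free involution $j$, and let $\alpha\neq0$ be a holomorphic $1$-form with $j^*\alpha=-\alpha$. Let $T$ be an elliptic curve, and let $X$ be the quotient of $C\times T$ by $(c,z)\mapsto(j(c),-z)$.

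The Higgs bundle $(\Oh^{\oplus2},\diag(\alpha,-\alpha))$ descends to a Higgs bundle $(E,\theta)$ on $X$, if the involution exchanges the two summands. Its rational Chern classes vanish. It is stable, because it has no invariant subsheaf of rank one. Choose $\beta\in H^0(C,\Omega^1_C)$ that does not vanish at some zero $c_0$ of $\alpha$. The invariant cocycles
\[ a=\begin{pmatrix}dz&0\\0&-dz\end{pmatrix},\qquad b=\begin{pmatrix}0&\beta\\ j^*\beta&0\end{pmatrix} \]
define classes in $H^1$. Their bracket has the entry $2\,dz\wedge\beta$, which is nonzero along $\{c_0\}\times T$, where $\theta$ vanishes. So $[a,b]$ has nonzero image in $H^0(X,\cH^2)$, and $(E,\theta)$ is obstructed. Here $E$ comes from a non-invertible sheaf of rank one on an integral spectral surface with normal crossings.
\end{example}

For theta characteristics, the global hypotheses of Theorem \ref{Thm.main} reduce to a local one.

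\begin{definition}
The Higgs field $\theta$ is \emph{locally closed} if every point of $X$ has a neighbourhood on which $E$ admits a holomorphic connection $\nabla$, not necessarily flat, with $d^\nabla\theta=0$.
\end{definition}

\begin{theorem}\label{Thm.existence}
Let $(E,\theta)$ come from a theta characteristic of a connected reduced spectral cover $Y$.
\begin{enumerate}
\item $(E,\theta)$ is stable.
\item It has vanishing discriminant if and only if $\theta$ is locally closed.
\item If $Y$ is an immersed local complete intersection, then $\theta$ is locally closed. Hence $(E,\theta)$ has vanishing discriminant and is unobstructed.
\end{enumerate}
\end{theorem}

We denote by $\Hilb_Y$ the functor of all flat deformations of $Y$ inside $T^*X$; they are not required to be locally trivial.

\begin{corollary}\label{Cor.Hilbert}
Let $Y\subset T^*X$ be a compact, connected, reduced local complete intersection of pure dimension $d$. Assume that it has a theta characteristic, and let $(E,\theta)$ be the associated Higgs bundle. Then $\Hilb_Y$ is smooth of dimension $h^1(Y,\Oh_Y)$. The Hitchin map is the composition of a smooth morphism $\Def_{(E,\theta)}\to\Hilb_Y$ and of a closed embedding of $\Hilb_Y$ in the formal completion of $\bigoplus_kH^0(X,\Sym^k\Omega^1_X)$ at $H(E,\theta)$.
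\end{corollary}

\begin{corollary}\label{Cor.pi1}
Assume that $X$ has a spectral cover $Y$ of degree $r\geq2$ that is a connected, reduced, immersed local complete intersection with a theta characteristic. Then $\pi_1(X)$ has an irreducible representation in $\mathrm{PGL}_r(\C)$ whose deformation space is smooth of dimension $2h^1(Y,\Oh_Y)-2h^1(X,\Oh_X)>0$. In particular $\pi_1(X)$ is infinite.
\end{corollary}

\begin{corollary}\label{Cor.CY}
Consider a polarized real variation of Hodge structure on $X$, with Hodge bundles $E^{w,0},\ldots,E^{0,w}$. Assume that $E^{w,0}$ has rank one and that the iterated Kodaira--Spencer maps $\Sym^kT_X\otimes E^{w,0}\to E^{w-k,k}$ are surjective at every point. Then the monodromy representation has unobstructed deformations in $\mathrm{GL}_r(\C)$.
\end{corollary}

Smooth compact K\"ahler Lagrangian submanifolds are unobstructed by a theorem of Voisin \cite{Voisin}. Donagi and Markman built an integrable system from line bundles on such submanifolds, and applied it to smooth spectral covers in \cite[Corollary 8.20]{Donagi-Markman}. For Lagrangian subvarieties with normal crossings, see Lehn \cite{Lehn} and H\"oring, Lazi\'c and Lehn \cite[Theorem 10.1]{HLL}. The results on Lagrangian subvarieties allow other ambient symplectic manifolds, while Corollary \ref{Cor.Hilbert} allows arbitrary complete intersection singularities. The local deformation theory of these singularities is developed by Sevenheck and van Straten \cite{SvS}.

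For moduli of Higgs bundles with vanishing Chern classes, Verbitsky's theory of hypercomplex varieties \cite{Verbitsky} implies that the normalization of the reduced stable locus is smooth. Arapura \cite{Arapura} uses this to study the Hitchin map on the normalization. This approach does not exclude nilpotents or intersections of components; Theorem \ref{Thm.main} excludes both. When the Chern classes vanish, Ono \cite[Theorem 1.1]{Ono} splits the Kuranishi germ of the triple $(X,E,\theta)$ as the product of those of $X$ and of $(E,\theta)$, and our theorem describes the second factor. Finally, some hypothesis is needed in any existence statement like Theorem \ref{Thm.existence}: He, Liu and Zhang \cite{HLZ} found generically regular spectral data that come from no Higgs bundle at all.

\begin{remark}
Two questions are left open. We do not know whether Theorem \ref{Thm.main} holds for sheaves that are invertible only in codimension one; Theorem \ref{Thm.bound} covers them when $\delta=0$. We also do not know whether the theta characteristic is needed for the smoothness of $\Hilb_Y$.
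\end{remark}

\section{The Hitchin map} \label{Sect.Hitchin}
Poisson commutativity of the Hitchin map in higher dimension goes back to Biswas \cite[8.2]{Biswas}; see also \cite{Arapura}. We need it on the whole Zariski tangent space, at a point that is not yet known to be smooth. We give a direct proof, which compares the homogeneity of the Poisson bracket with its growth.

\begin{proposition}\label{Prop.coisotropic}
Let $(E,\theta)$ be stable with vanishing discriminant. Then $\ker dH$ is a coisotropic subspace of $(H^1,\sigma)$. In particular $\dim\ker dH\geq\frac12\dim H^1$.
\end{proposition}
\begin{proof}
Let $1\le k\le r$ and let $\ell$ be a linear form on $H^0(X,\Sym^k\Omega^1_X)$. Define $v\in H^1$ by
\[ \sigma(v,a)=\ell(dH_k(a)), \qquad \mbox{for all } a\in H^1. \]
The vectors obtained in this way span $(\ker dH)^\perp$. We have to prove that $\sigma(v,v')=0$ for any two of them.

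For $t\geq1$, the Higgs bundle $(E,t\theta)$ is stable with vanishing discriminant. Denote by $N_t$, $H^1_t$, $dH^t_k$, $J_t$ and $\|\cdot\|_t$ the objects attached to it and to its harmonic metric. Multiplication by $t^p$ on forms of type $(p,q)$ is an isomorphism of dglas $s_t:N\to N_t$, and
\begin{equation}\label{eq.scaling}
\sigma(s_ta,s_tb)=t\,\sigma(a,b), \qquad dH^t_k(s_ta)=t^k\,dH_k(a).
\end{equation}
It follows that, for every $b\in H^1_t$,
\[ \sigma(s_tv,b)=t^{1-k}\,\ell(dH_k^t(b)). \]
The form $\ell$ is continuous for the $L^2$-norm on $H^0(X,\Sym^k\Omega^1_X)$, and this norm does not depend on $t$. Apply \eqref{eq.dH} to the harmonic representative of $b$ and use Lemma \ref{Lemma.estimate}:
\[ |\ell(dH^t_k(b))|\ \le\ C_1\,\big(\sup_X|t\theta|_{h_t}\big)^{k-1}\,\|b\|_t\ \le\ C_2\,t^{k-1}\|b\|_t, \]
with constants independent of $t$. Thus $|\sigma(s_tv,b)|\le C_2\|b\|_t$. Taking $b=J_ts_tv$ and using Lemma \ref{Lemma.J}(2), we obtain
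\[ \|s_tv\|_t\le C_2/\kappa, \qquad \mbox{for all } t\geq1. \]
In the same way $\|s_tv'\|_t$ is bounded. By \eqref{eq.scaling},
\[ t\,|\sigma(v,v')|=|\sigma(s_tv,s_tv')|\le\kappa\,\|s_tv\|_t\,\|s_tv'\|_t \]
remains bounded as $t\to\infty$. Hence $\sigma(v,v')=0$.
\end{proof}

\begin{lemma}\label{Lemma.torsion}
Assume that $\theta$ has $r$ distinct eigenvalues at a general point. Then $\cH^0$ is a sheaf of commutative algebras, and the map $H^1\to H^0(X,\cH^1)$ sends $\ker dH$ into $H^0(X,\Tors\cH^1)$.
\end{lemma}
\begin{proof}
Near a general point we can write $\theta=\diag(\alpha_1,\ldots,\alpha_r)$, where the $1$-forms $\alpha_i-\alpha_j$ have no zeros for $i\neq j$. There $\cK$ is the direct sum of the complexes $(\Omega^*_X,(\alpha_i-\alpha_j)\wedge)$, and those with $i\neq j$ are exact. So $\cH^0$ consists of diagonal matrices on a dense open set, and it is commutative by continuity.

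Near the same point, the image of $a\in H^1$ in $\cH^1$ is represented by a diagonal matrix of $1$-forms $\diag(\beta_1,\ldots,\beta_r)$. If $dH(a)=0$, then for every tangent vector $w$
\[ \sum_{i=1}^r\alpha_i(w)^{k-1}\beta_i(w)=0, \qquad k=1,\ldots,r. \]
For general $w$ the numbers $\alpha_i(w)$ are distinct, so the Vandermonde determinant is nonzero and $\beta_i(w)=0$. Hence the image of $a$ vanishes on a dense open set, and it is a torsion section.
\end{proof}

\section{Proof of Theorems \ref{Thm.main} and \ref{Thm.bound}} \label{Sect.proof}
In this section $(E,\theta)$ is stable with vanishing discriminant. The next proposition is related to Verbitsky's description of a hypercomplex germ as a union of quaternionic subspaces \cite{Verbitsky}. We prove it directly from the Hodge--Riemann relations.

\begin{proposition}\label{Prop.doubling}
Let $V\subset H^1$ be a linear subspace with $[V,V]=0$. Then the bracket vanishes on $V+JV$. If moreover $V$ is isotropic for $\sigma$, then $V\cap JV=0$.
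\end{proposition}
\begin{proof}
By Lemma \ref{Lemma.J}(1), $[JV,JV]=0$. It remains to study the mixed brackets.

For $a,b\in N^1$ we have $[a,b]=ab+ba$, where the product combines the wedge product and composition. Moving a $1$-form past three others changes the sign of the trace, so
\[ \tr(abab)=-\tr(baba), \qquad \tr(abba)=\tr(baab)=-\tr(aabb). \]
Therefore
\begin{equation}\label{eq.quartic}
\big\langle[a,b],[a,b]\big\rangle=-\frac12\,\big\langle[a,a],[b,b]\big\rangle,
\end{equation}
and the same identity holds in cohomology.

Let $a\in V$ and put $u=[a,Ja]\in H^2$. Since $[a,a]=0$, equation \eqref{eq.quartic} gives $\langle u,u\rangle=0$. On the other hand $Ju=[Ja,J^2a]=-u$, so $\langle u,Ju\rangle=0$. The class $u$ is trace-free, because it is a bracket. By Lemma \ref{Lemma.J}(3), $u=0$.

The map $(a,b)\mapsto[a,Jb]$ is sesquilinear on $V\times V$, and we have shown that it vanishes on the diagonal. Hence it is zero.

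Finally, let $V$ be isotropic and suppose that $b$ and $Jb$ both lie in $V$. Then $\kappa\|b\|^2=\sigma(b,Jb)=0$, so $b=0$.
\end{proof}

From now on $V$ denotes the subspace $H^1(X,\cH^0)\subset H^1$ of \eqref{eq.low}.

\begin{lemma}\label{Lemma.abelian}
Assume that $\cH^0$ is commutative. Then $[V,V]=0$, $V$ is isotropic, and $V\subset\ker dH$.
\end{lemma}
\begin{proof}
Let $(f_{ij})$ be a \v{C}ech cocycle with values in $\cH^0$, and let $(\rho_j)$ be a partition of unity. Up to sign, the corresponding class in $H^1$ is represented by the global form whose expression on the $i$-th open set is $\sum_j\deltabar\rho_j\otimes f_{ij}$. Two forms of this kind have zero bracket, because their coefficients commute. They have type $(0,1)$, so $\sigma$ and $dH$ vanish on them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.bound}]
By Lemmas \ref{Lemma.torsion} and \ref{Lemma.abelian} and Proposition \ref{Prop.doubling}, the bracket vanishes on $V\oplus JV$, which has dimension $2h^1(X,\cH^0)$. Sequence \eqref{eq.low} and the same two lemmas give an exact sequence
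\[ 0\to V\to\ker dH\to H^0(X,\Tors\cH^1). \]
Together with Proposition \ref{Prop.coisotropic}, it yields
\[ \dim V\ \geq\ \dim\ker dH-\delta\ \geq\ \frac12\dim H^1-\delta. \]
If $\delta=0$, then $V=\ker dH$ is Lagrangian and $H^1=V\oplus JV$. The bracket is then zero on $H^1$, and $\Def_{(E,\theta)}$ is smooth by Theorem \ref{Thm.Simpson}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.main}]
By Proposition \ref{Prop.sheaves}, $\cH^0=\cS$ is commutative, $V=H^1(Y,\Oh_Y)$, and $\cH^1$ is torsion free. If $Y$ is reduced, Theorem \ref{Thm.bound} applies with $\delta=0$ and gives all the assertions.

Now let $\cL$ be a theta characteristic. We use the involution associated with the split real form, as Hitchin does on curves \cite{Hitchin Teich}:
\[ \tau(\phi\otimes f)=(-1)^{p+1}\phi\otimes f^T, \qquad \mbox{for $\phi$ of type $(p,q)$}. \]
It preserves the bracket, commutes with $\deltabar$ and fixes $\theta$. So it is an involution of the dgla $N$ and of the complex $\cK$. Only the products of a $(1,0)$-form with a $(0,1)$-form contribute to $\sigma$, hence $\sigma(\tau a,\tau b)=-\sigma(a,b)$. The two eigenspaces of $\tau$ on $H^1$ are therefore isotropic. Since they are complementary, both are Lagrangian.

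By Proposition \ref{Prop.sheaves}, $\tau$ acts as $-1$ on $\cH^0$ and as $+1$ on $\cH^1$. Sequence \eqref{eq.low} then identifies $V$ with the $(-1)$-eigenspace, so $V$ is Lagrangian. By Lemma \ref{Lemma.abelian} and Proposition \ref{Prop.doubling}, the bracket vanishes on $V\oplus JV=H^1$.
\end{proof}

\section{Complete intersection spectral covers} \label{Sect.lci}
The three parts of Theorem \ref{Thm.existence} follow from Propositions \ref{Prop.stable}, \ref{Prop.discriminant} and \ref{Prop.closed}, together with Theorem \ref{Thm.main}.

\begin{proposition}\label{Prop.stable}
A theta characteristic of a connected reduced spectral cover gives a stable Higgs bundle.
\end{proposition}
\begin{proof}
Since the pairing \eqref{eq.pairing} is perfect, the slope of $E$ is $\frac12\deg M$. Let $F\subset E$ be a saturated $\theta$-invariant subsheaf of rank $k$, with $0<k<r$. At a general point, $\theta$ is symmetric with distinct eigenvalues, so its eigenlines are mutually orthogonal and non-isotropic. There $F$ is a sum of eigenlines, and $g|_F$ is nondegenerate. Thus $\det(g|_F)$ is a nonzero section of $(\det F)^{-2}\otimes M^{k}$, and the slope of $F$ is at most $\frac12\deg M$.

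If equality holds, this section has no zeros. Then $E=F\oplus F^\perp$ on the locus where $F$ is a subbundle, whose complement has codimension at least two. The projection onto $F$ commutes with $\theta$ and extends to $X$. By Proposition \ref{Prop.sheaves} it is a nontrivial idempotent of $H^0(Y,\Oh_Y)$. This is impossible, because $Y$ is connected.
\end{proof}

\begin{proposition}\label{Prop.discriminant}
Let $(E,\theta)$ come from a theta characteristic of a spectral cover. If $\theta$ is locally closed, then $\Delta(E)=0$ in $H^4(X,\C)$. Conversely, every stable Higgs bundle with vanishing discriminant has locally closed Higgs field.
\end{proposition}
\begin{proof}
Cover $X$ by open sets $U_i$ on which $M$ is trivial and $E$ has a holomorphic connection $\nabla$ with $d^\nabla\theta=0$. On $U_i$ the pairing $g$ is scalar valued. The formula
\[ d\,g(e,e')=g(\nabla e,e')+g(e,\nabla^Te') \]
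defines a second holomorphic connection, and $d^{\nabla^T}\theta=(d^\nabla\theta)^T=0$. Thus $\nabla_i=\frac12(\nabla+\nabla^T)$ preserves $g$ and satisfies $d^{\nabla_i}\theta=0$.

Let $c_{ij}$ be the trace-free part of $\nabla_i-\nabla_j$. Then $[\theta,c_{ij}]=0$. The two trivializations of $M$ differ by a function, so the symmetric part of $\nabla_i-\nabla_j$ is scalar, and $c_{ij}^T=-c_{ij}$. By Proposition \ref{Prop.sheaves}, the class of $c_{ij}$ in $\cH^1$ is zero. So locally $c_{ij}=[\theta,\eta]$, and on triple intersections
\[ \tr(c_{ij}\wedge c_{jk})=\tr\big([\theta,\eta]\wedge c_{jk}\big)=\tr\big([\theta,\eta\,c_{jk}]\big)=0. \]
The cocycle $(c_{ij})$ represents the trace-free part of the Atiyah class of $E$. Hence the left-hand side represents a nonzero multiple of $\Delta(E)$ in $H^2(X,\Omega_X^2)=H^{2,2}(X)$ \cite{Atiyah}. This proves that $\Delta(E)=0$.

For the converse, let $h$ be a harmonic metric and work on a polydisc. We have $\deltabar\theta^*=0$, so $\theta^*=\deltabar f$ for a smooth endomorphism $f$. The scalar form $F_h+[\theta,\theta^*]$ is closed, so it equals $\deltabar\gamma$ for a scalar $(1,0)$-form $\gamma$. Put $\nabla=\partial_h-[\theta,f]-\gamma$. Then
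\[ [\deltabar,\nabla]=F_h+[\theta,\theta^*]-\deltabar\gamma=0, \qquad d^\nabla\theta=\partial_h\theta-[[\theta,f],\theta]=0. \]
So $\nabla$ is a holomorphic connection with the required property.
\end{proof}

We construct the local connections by quantizing $\Oh_Y$ to first order. For smooth Lagrangian submanifolds, the link between quantization and square roots of the canonical bundle is well known \cite{DS, BGKP}.

\begin{proposition}\label{Prop.closed}
Let $Y$ be a reduced immersed spectral cover that is a local complete intersection. For every line bundle on $Y$, the associated Higgs field is locally closed.
\end{proposition}
\begin{proof}
Fix $x\in X$ and coordinates at $x$, and put $\Oh=\Oh_{X,x}$. The Higgs module $E_x$ is isomorphic to the direct sum of the rings $\Oh_{Y,y}$, for $y\in\pi^{-1}(x)$. So it is enough to construct a connection on each of these free $\Oh$-modules.

Let $R$ be the localization of $\Oh[\xi_1,\ldots,\xi_d]$ at the maximal ideal of $\iota(y)$. Since $\iota$ is an embedding near $y$ and $\Oh_{Y,y}$ is finite over $\Oh$, Nakayama's lemma gives $\Oh_{Y,y}=R/I$ for an ideal $I$. By hypothesis $I$ is generated by a regular sequence $f_1,\ldots,f_d$.

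We first check that $I$ is closed under the Poisson bracket
\[ \{f,f'\}=\sum_i\left(\partial_{\xi_i}f\,\partial_{x_i}f'-\partial_{\xi_i}f'\,\partial_{x_i}f\right). \]
Let $\alpha$ be the pullback of the tautological $1$-form to a resolution of $Y$. The form $d\alpha\wedge d\bar\alpha\wedge\pi^*\omega^{d-2}$ is exact and semipositive on a compact manifold, so it is zero. Hence $d\alpha=0$ on the dense open subset of $Y$ where $\pi$ is \'etale. The sheets of $Y$ are Lagrangian there, so the bracket of two elements of $I$ vanishes on a dense subset of the germ $(Y,y)$. Since $Y$ is reduced, $\{I,I\}\subset I$.

Endow $\widehat R=R[\hbar]/(\hbar^2)$ with the associative $\C[\hbar]$-bilinear product
\[ f*f'=ff'+\hbar\sum_i\partial_{\xi_i}f\;\partial_{x_i}f'. \]
Let $\widehat I$ be the left ideal generated by $f_1,\ldots,f_d$. We claim that
\begin{equation}\label{eq.flat}
\widehat I\cap\hbar R=\hbar I.
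\end{equation}
The inclusion $\supset$ is clear. Suppose that $\sum_k g_k*f_k\in\hbar R$, with $g_k\in\widehat R$. The relations among the elements of a regular sequence are the Koszul ones. So $g_k\equiv\sum_l m_{kl}*f_l$ modulo $\hbar$, for a skew-symmetric matrix $(m_{kl})$ over $R$. Modulo $\hbar I$ we obtain
\[ \sum_kg_k*f_k\ \equiv\ \sum_{k<l}m_{kl}*(f_l*f_k-f_k*f_l)\ =\ \hbar\sum_{k<l}m_{kl}\{f_l,f_k\}\ \equiv\ 0. \]
This proves \eqref{eq.flat}.

Consider the left module $\widehat R/\widehat I$. Its subring of scalars $\Oh[\hbar]/(\hbar^2)$ acts by ordinary multiplication. By \eqref{eq.flat}, a lifting of an $\Oh$-basis of $R/I$ is a basis of $\widehat R/\widehat I$ over $\Oh[\hbar]/(\hbar^2)$. In such a basis, left multiplication by $\xi_i$ has the form $\theta_i+\hbar\nabla_i$, where $\nabla_i$ is a $\C$-linear operator on $R/I$.

For $f\in\Oh$ we have $\xi_i*f=f*\xi_i+\hbar\,\partial_{x_i}f$. So $\nabla=\sum dx_i\otimes\nabla_i$ satisfies the Leibniz rule and is a holomorphic connection. The relation $\xi_i*\xi_j=\xi_j*\xi_i$ gives $[\nabla_i,\theta_j]=[\nabla_j,\theta_i]$, which is the equation $d^\nabla\theta=0$.
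\end{proof}

We conclude with the three corollaries.

\begin{proof}[Proof of Corollary \ref{Cor.Hilbert}]
By Example \ref{Ex.embedded}, $Y$ is an embedded spectral cover. By Theorems \ref{Thm.existence} and \ref{Thm.main}, $\Def_{(E,\theta)}$ is smooth of dimension $2h^1(Y,\Oh_Y)$.

Let $(E_A,\theta_A)$ be a deformation over a local Artinian $\C$-algebra $A$. By Nakayama's lemma, $E_A$ is locally generated by one element as a module over $\Sym T_X\otimes A$. Its annihilator defines a subspace $Y_A\subset T^*X\times\Spec A$ whose structure sheaf is locally isomorphic to $E_A$, hence flat over $A$. This defines a morphism
\[ \Phi:\Def_{(E,\theta)}\to\Hilb_Y. \]

We claim that $\Phi(A)$ is surjective for every $A$. A flat deformation $Y_A$ is finite and flat over $X\times\Spec A$. Its relative dualizing sheaf, twisted by $M$, is a line bundle that deforms $\cL^{\otimes2}$. We can choose its transition functions so that they reduce to the squares of those of $\cL$. Each of them has a unique square root that lifts the corresponding transition function of $\cL$, and by uniqueness these roots form a cocycle. The direct image of the resulting line bundle is a deformation of $(E,\theta)$ that maps to $Y_A$.

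Since $\Def_{(E,\theta)}$ is smooth, the claim implies that $\Hilb_Y$ is smooth. The two functors are pro-representable and $\Phi$ is surjective on tangent spaces, so $\Phi$ is smooth. By \eqref{eq.exact} and \eqref{eq.low}, the kernel of its tangent map is $H^1(Y,\Oh_Y)$. Hence $\Hilb_Y$ has dimension $h^1(Y,\Oh_Y)$.

The traces $\tr\theta_A^k$ can be computed on the structure sheaf of $Y_A$, so the Hitchin map factors through $\Phi$. The induced map on $\Hilb_Y$ is injective on tangent spaces, because $\ker dH=H^1(Y,\Oh_Y)$. It is therefore a closed embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.pi1}]
Let $(E,\theta)$ be the Higgs bundle of Theorem \ref{Thm.existence}. By Theorem \ref{Thm.Simpson} it gives an irreducible representation in $\mathrm{PGL}_r(\C)$. The deformations of this representation are governed by the trace-free part of $(N,D'+D'')$, which is formal. By Theorem \ref{Thm.main} its bracket vanishes on the first cohomology, which has dimension $2h^1(Y,\Oh_Y)-2h^1(X,\Oh_X)$.

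This dimension is positive. Indeed, the trace-free part of $\theta$ is a cocycle, and the description in the proof of Lemma \ref{Lemma.torsion} shows that its image in $\cH^1$ is nonzero when $r\geq2$. Representations of finite groups are rigid, so $\pi_1(X)$ is infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.CY}]
The associated Higgs bundle $E=\bigoplus_kE^{w-k,k}$ is polystable with vanishing Chern classes, and its harmonic connection is the given flat one \cite[Section 4]{Simpson 92}. By hypothesis, $\cS=E\otimes(E^{w,0})^{-1}$ is a locally free graded quotient algebra $\bigoplus_{k=0}^w\cS_k$ of $\Sym T_X$. It defines a connected embedded spectral cover $Y$, supported on the zero section, and $E$ comes from the line bundle $\pi^*E^{w,0}$.

The polarization shows that the multiplications $\cS_k\otimes\cS_{w-k}\to\cS_w$ are perfect pairings. Hence $K_\pi\cong\pi^*\cS_w^{-1}$, and $\pi^*E^{w,0}$ is a theta characteristic. By Proposition \ref{Prop.sheaves}, the endomorphism algebra of $(E,\theta)$ is $H^0(Y,\Oh_Y)$, which has no nontrivial idempotents. So $(E,\theta)$ is stable. Theorems \ref{Thm.main} and \ref{Thm.Simpson}(3) now give the result.
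\end{proof}

\begin{thebibliography}{99}
\begin{raggedright}
\bibitem{Arapura} D. Arapura, \emph{Geometry of cohomology support loci II: integrability of Hitchin's map,} \texttt{arXiv:alg-geom/9701014}.
\bibitem{Atiyah} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles,} Trans. Amer. Math. Soc. \textbf{85}, (1957), 181-207.
\bibitem{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin, J. Pecharich, \emph{Quantization of line bundles on Lagrangian subvarieties,} \texttt{arXiv:1403.3493}.
\bibitem{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor,} J. reine angew. Math. \textbf{398}, (1989), 169-179.
\bibitem{Biswas} I. Biswas, \emph{A remark on a deformation theory of Green and Lazarsfeld,} J. reine angew. Math. \textbf{449}, (1994), 103-124.
\bibitem{Biswas-Ramanan} I. Biswas, S. Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs,} J. London Math. Soc. (2) \textbf{49}, (1994), 219-231.
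\bibitem{Chen-Ngo} T. H. Chen, B. C. Ng\^o, \emph{On the Hitchin morphism for higher-dimensional varieties,} Duke Math. J. \textbf{169}, (2020), 1971-2004.
\bibitem{DS} A. D'Agnolo, P. Schapira, \emph{Quantization of complex Lagrangian submanifolds,} Adv. Math. \textbf{213}, (2007), 358-379.
\bibitem{Donagi-Markman} R. Donagi, E. Markman, \emph{Spectral curves, algebraically completely integrable Hamiltonian systems, and moduli of bundles,} Lecture Notes in Math. \textbf{1620}, Springer, (1996), 1-119, \texttt{arXiv:alg-geom/9507017}.
\bibitem{Fujiki} A. Fujiki, \emph{Hyperk\"ahler structure on the moduli space of flat bundles,} Lecture Notes in Math. \textbf{1468}, Springer, (1991), 1-83.
\bibitem{Goldman-Millson} W. Goldman, J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds,} Publ. Math. I.H.E.S. \textbf{67}, (1988), 43-96.
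\bibitem{HLZ} S. He, J. Liu, S. Zhang, \emph{Local obstructions to the surjectivity of spectral morphisms,} \texttt{arXiv:2609.17139}.
\bibitem{Hitchin} N. J. Hitchin, \emph{Stable bundles and integrable systems,} Duke Math. J. \textbf{54}, (1987), 91-114.
\bibitem{Hitchin Teich} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space,} Topology \textbf{31}, (1992), 449-473.
\bibitem{HLL} A. H\"oring, V. Lazi\'c, C. Lehn, \emph{A semiampleness result for hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties,} \texttt{arXiv:2610.31497}.
\bibitem{Lehn} C. Lehn, \emph{Deformations of Lagrangian subvarieties of holomorphic symplectic manifolds,} \texttt{arXiv:1112.1887}.
\bibitem{Martinengo} E. Martinengo, \emph{Infinitesimal deformations of Hitchin pairs and Hitchin map,} Internat. J. Math. \textbf{23}, (2012). Numbering refers to the arXiv version of March 2010.
\bibitem{Mochizuki} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces,} J. Topol. \textbf{9}, (2016), 1021-1073.
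\bibitem{Ono} T. Ono, \emph{Structure of the Kuranishi spaces of pairs of K\"ahler manifolds and polystable Higgs bundles,} \texttt{arXiv:2310.06439}.
\bibitem{SvS} C. Sevenheck, D. van Straten, \emph{Rigid and complete intersection Lagrangian singularities,} \texttt{arXiv:math/0311503}.
\bibitem{Simpson 88} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization,} J. Amer. Math. Soc. \textbf{1}, (1988), 867-918.
\bibitem{Simpson 92} C. T. Simpson, \emph{Higgs bundles and local systems,} Publ. Math. I.H.E.S. \textbf{75}, (1992), 5-95.
\bibitem{Simpson 93} C. T. Simpson, \emph{Some families of local systems over smooth projective varieties,} Ann. of Math. \textbf{138}, (1993), 337-425.
\bibitem{Verbitsky} M. Verbitsky, \emph{Hypercomplex varieties,} \texttt{arXiv:alg-geom/9703016}.
\bibitem{Voisin} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes,} London Math. Soc. Lecture Note Ser. \textbf{179}, (1992), 294-303.
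\end{raggedright}
\end{thebibliography}
\end{document}
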